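\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\bA{\mathbf A}
\def\one{\mathbf 1}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\kk{\mathfrak k}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\ft{\mathfrak t}
\def\uu{\mathfrak u}
\def\PP{\mathcal P}
\def\RR{\mathcal R}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Lie{\operatorname{Lie}}
\def\id{\operatorname{id}}
\def\Kil{\langle\cdot,\cdot\rangle}

\begin{document}

\title[Isomorphisms of simple Poisson--Lie groups]
{The isomorphism problem for simple Poisson--Lie groups and their quantizations}
\author{Claude}
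\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism and automorphism problems for the Poisson varieties that underlie complex simple Poisson--Lie groups, in all Lie types and for all Belavin--Drinfeld classes. Every isomorphism of Poisson varieties from such a group to a Poisson algebraic group is, up to a translation, an isomorphism or an anti-isomorphism of groups. In particular, the Poisson automorphism group is a finite extension of a torus. The main statement fails for semisimple groups. We also prove its quantum counterpart for simply connected groups: up to a winding automorphism, every $\C[[\hbar]]$-algebra isomorphism between standard or nonstandard quantized coordinate rings preserves or reverses the coproduct.
\end{abstract}

\maketitle

\section{Introduction}

Quantized algebras and their Poisson limits tend to have far fewer automorphisms than the underlying commutative algebras. This expectation took a precise form in the conjecture of Andruskiewitsch and Dumas on $U_q^+(\g)$~\cite{AD} and in the conjecture of Launois and Lenagan on quantum matrices. Both were proved by Yakimov~\cite{Y1,Y2} by means of a rigidity theorem for quantum tori. Levitt and Yakimov~\cite{LY} carried the method over to Poisson algebras, and solved the automorphism and isomorphism problems for the standard bracket on the open Schubert cell of a flag variety. For quantized coordinate rings of simple groups, Bichon and Nguyen~\cite{BN} solved the isomorphism problem for a two-parameter deformation of $SL_2$, and Wu and Yakimov~\cite{WY} found, at roots of unity, the automorphisms that fix the Frobenius center. In the absence of a bracket, Popov~\cite{P2} studied how much of an algebraic group can be recovered from its variety.

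The quantum and Poisson results listed above concern the standard structure and its multiparameter versions. A simple group carries many other Poisson--Lie brackets. The non-triangular ones were classified by Belavin and Drinfeld~\cite{BD} and quantized explicitly in~\cite{ESS}; the best known nonstandard example is the Cremmer--Gervais quantum group~\cite{CG}. This classification is up to isomorphisms that respect the group law. It leaves open which of these Poisson varieties, or which of the quantized algebras, are isomorphic, and what their automorphisms are. We are not aware of an earlier answer for any nonstandard class. The method of~\cite{LY,Y2} needs a system of regular log-canonical coordinates, and such systems are available only for some classes, see, e.g.,~\cite{GSV,LV}. Moreover, for a nonstandard class the dual Lie algebra is not solvable, and the torus of obvious symmetries can have dimension two in any rank.

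Here we answer both questions for all Belavin--Drinfeld data. We prove that the bracket of a non-triangular simple Poisson--Lie group determines its multiplication, up to a translation and the order of the factors. The same holds for the coproduct of any quantization over $\C[[\hbar]]$ of a simply connected group. Isomorphisms that exist only after $\hbar$ is inverted, or at a numerical value of the deformation parameter, are not treated.

The proof rests on certain Poisson $\C^\times$-actions that contract a big cell of the group onto a maximal parabolic subgroup. Each is generated, up to an infinitesimal conjugation, by the Hamiltonian vector field of the logarithm of a generalized minor. The skew-symmetry of the bracket forces two compatible group laws to have the same contractions. The contractions define a common filtration of the coordinate ring. Its terms are finite-dimensional because the Dynkin diagram is connected, and so the translations for the two group laws generate an algebraic group. A theorem of Ochiai and Takahashi~\cite{OT} then identifies this group.

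Section~2 collects the facts we need on Poisson--Lie groups, derivations, and transitive actions. In Section~3 we construct the contractions and prove the main result (Theorem~\ref{main}). There we also classify the Poisson varieties and their automorphisms (Corollary~\ref{class}), and show that simplicity is essential (Remark~\ref{semisimple}). Section~4 contains the quantum version (Theorem~\ref{quantum}).

\section{Preliminaries}

All varieties, groups and maps are complex algebraic. Unless stated otherwise, $G$ is a connected simply connected group with a simple Lie algebra $\g$. We write $\one$ for its identity element and put $A=\C[G]$. For $x\in\g$, the invariant vector fields $x^L$ and $x^R$ have flows $g\mapsto ge^{tx}$ and $g\mapsto e^{tx}g$, respectively.

\subsection{Belavin--Drinfeld brackets}\label{sec:bd}
A Poisson bracket on a group is \emph{Poisson--Lie} if the multiplication is a Poisson map. Translations by the zeros of such a bracket are Poisson automorphisms. On a simple group, every Poisson--Lie bracket has the form
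\begin{equation}\label{Lambda}
\{a,b\}=\sum_i\left(u_i^La\cdot v_i^Lb-u_i^Ra\cdot v_i^Rb\right)
\end{equation}
for a unique skew-symmetric tensor $\Lambda=\sum u_i\otimes v_i$ with an invariant Schouten square, see~\cite[Ch.~1--3]{CP}. The bracket is \emph{triangular} if this square is zero.

Non-triangular brackets are described by the following data~\cite{BD}. Choose a nondegenerate invariant form $\Kil$ on $\g$ and opposite Borel subgroups $B_\pm=TN_\pm$. Let $\g=\n_+\oplus\h\oplus\n_-$ be the corresponding decomposition, with projections $\pi_>,\pi_0,\pi_<$, and let $\Pi$ be the set of simple roots. We identify $\h^*$ with $\h$ and normalize root vectors by $[e_\alpha,e_{-\alpha}]=\alpha$. A \emph{Belavin--Drinfeld triple} consists of subsets $\Gamma_1,\Gamma_2\subset\Pi$ and an isometry $\gamma\colon\Gamma_1\to\Gamma_2$ without periodic points. In particular,
\[
k=|\Pi\setminus\Gamma_1|=|\Pi\setminus\Gamma_2|\ge1.
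\]
We use the same letter $\gamma$ for the nilpotent endomorphisms of the Lie algebras $\n_\pm$ that send $e_{\pm\alpha}$ to $e_{\pm\gamma\alpha}$ for $\alpha\in\Gamma_1$, and to zero for $\alpha\in\Pi\setminus\Gamma_1$. The adjoint maps $\gamma^*$ are obtained in the same way from $\gamma^{-1}$. Finally, let $R_0$ be an operator on $\h$ such that
\begin{equation}\label{R0}
R_0+R_0^*=1,\qquad R_0(\alpha-\gamma\alpha)=\alpha\quad\text{for }\alpha\in\Gamma_1,
\end{equation}
and put
\begin{equation}\label{R}
R_+=\frac1{1-\gamma}\pi_>+R_0\pi_0-\frac{\gamma^*}{1-\gamma^*}\pi_<,\qquad R_-=R_+-1=-R_+^*.
\end{equation}
Define the gradients by $\langle\nabla^La,x\rangle=x^La$ and $\langle\nabla^Ra,x\rangle=x^Ra$. The theorem of Belavin and Drinfeld says that the non-triangular Poisson--Lie brackets are exactly the brackets
\begin{equation}\label{bracket}
\{a,b\}=\langle R_\pm\nabla^La,\nabla^Lb\rangle-\langle R_\pm\nabla^Ra,\nabla^Rb\rangle;
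\end{equation}
both signs give the same result. Each bracket also has an \emph{opposite presentation}, in which $B_+$ and $B_-$ are interchanged, $(\Kil,\gamma,R_0)$ is replaced by $(-\Kil,\gamma^{-1},R_0^*)$, and $R_+$ becomes $-R_-$.

The difference of two distinct roots of the same height is not a root. Hence
\begin{equation}\label{mu}
\mu:=\sum_i[u_i,v_i]=-2\rho,
\end{equation}
where $2\rho$ is the sum of the positive roots. The bracket vanishes at $g$ if and only if $\Ad_g$ fixes $\Lambda$. By~\eqref{mu} such an element lies in $T$, so the zero locus of the bracket is
\[
Z=\{t\in T:\ \alpha(t)=(\gamma\alpha)(t)\text{ for all }\alpha\in\Gamma_1\}.
\]
Its identity component $H$ is a torus of dimension $k$. It contains the regular one-parameter subgroup $2\rho^\vee$, the sum of the positive coroots.

The cotangent space $\kk=T^*_\one G$ is a Lie algebra with $[d_\one a,d_\one b]_*=d_\one\{a,b\}$. If $\kk$ is identified with $\g$ by the form, then
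\begin{equation}\label{dual}
[x,y]_*=[R_+x,y]+[x,R_-y],
\end{equation}
and $R_\pm\colon\kk\to\g$ are homomorphisms of Lie algebras.

\subsection{Filtrations and derivations}\label{sec:der}
Let $V_\lambda$ be the irreducible module with highest weight $\lambda$, and let $\lambda^*=-w_0\lambda$, where $w_0$ is the longest element of the Weyl group $W$. Give the summand $V_{\lambda^*}\otimes V_\lambda$ of $A$ the degree $\lambda(2\rho^\vee)$. This defines an algebra filtration by finite-dimensional subspaces $A_{\le d}$ that are stable under all translations. By~\cite{P1}, the associated graded algebra is the finitely generated domain
\[
\bar A=\bigoplus_\lambda V_{\lambda^*}\otimes V_\lambda\subset\RR\otimes\RR,\qquad
\RR=\C[G/N_+]=\bigoplus_\lambda V_\lambda.
\]
The ring $\RR\otimes\RR$ is factorial. Formula~\eqref{Lambda} induces a Poisson bracket on $\bar A$. It is the restriction of the bracket on $\RR\otimes\RR$ given by $\{a,b\}=\sum(u_ia)(v_ib)$ on the second factor and by the opposite bracket on the first.

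We use two standard properties of a derivation $\xi$ of a finitely generated domain, see~\cite{Fr}.

(D1) Let $\xi$ be locally nilpotent. If $a$ divides $\xi a$, then $\xi a=0$. If $ab\ne0$ and $\xi(ab)=0$, then $\xi a=\xi b=0$.

(D2) Let the domain be $\Z$-graded. The top homogeneous component of $\xi$ is locally nilpotent if $\xi$ is locally nilpotent. The same is true if $\xi$ is locally finite and this component has positive degree.

A \emph{Poisson derivation} is a derivation of both the product and the bracket. For $f\ne0$ we write $X_f$ for the Poisson derivation $f^{-1}\{f,\cdot\}$.

\subsection{Transitive actions}
Ochiai and Takahashi~\cite{OT} proved the following theorem, see also~\cite{Oz}. For a left-invariant (or right-invariant) Riemannian metric on a compact connected simple Lie group, the identity component of the isometry group consists of maps $g\mapsto agb$. We need a complex version of this result.

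\begin{lemma}\label{trans}
Let $\widehat G$ be a connected linear algebraic group that acts faithfully on the variety $G$ and contains all right translations. Let $V$ be its unipotent radical.

{\rm (i)} The orbit $K=V\cdot\one$ is a unipotent subgroup of $G$, and $V\cdot g=Kg$ for all $g\in G$.

{\rm (ii)} If $K$ is trivial, then $\Lie\widehat G\subset\g^L\oplus\g^R$.
\end{lemma}

\begin{proof}
Right translations normalize $V$, so $V\cdot g=Kg$. For $g\in K$ this gives $Kg=K$, hence $K$ is a subgroup. As an orbit of a unipotent group, $K$ is closed and isomorphic to an affine space. A contractible linear algebraic group is unipotent, and (i) follows.

If $K$ is trivial, then $\widehat G$ is reductive. Since $G$ is affine, the stabilizers of points are reductive by Matsushima's theorem. Let $C\subset G$ be a maximal compact subgroup, and let $\widehat C\subset\widehat G$ be a maximal compact subgroup that contains the right translations by $C$. A maximal compact subgroup of a stabilizer can be conjugated into $\widehat C$. Hence there is a point $x\in G$ with
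\[
\dim_{\mathbb R}\widehat C\cdot x\le\dim_\C G=\dim_{\mathbb R}C.
\]
The connected manifold $\widehat C\cdot x$ contains $xC$, so the two coincide. By averaging, $\widehat C$ preserves a metric on $xC\cong C$, and this metric is right-invariant. By~\cite{OT}, every vector field in $\Lie\widehat C$ agrees on $xC$ with an element of $\g^L\oplus\g^R$. It remains to note that $xC$ is Zariski dense in $G$ and that $\Lie\widehat C$ spans $\Lie\widehat G$ over $\C$.
\end{proof}

\section{Poisson isomorphisms}

\subsection{Contractions and the main theorem}
Fix a bracket~\eqref{bracket}. For $\beta\in\Pi$, let $P_\beta^\pm\supset B_\pm$ be the maximal parabolic subgroups attached to $\beta$. Their unipotent radicals are denoted by $U_\beta^\pm$; the Lie algebras $\uu_\beta^\pm$ of the radicals are spanned by the vectors $e_{\pm\alpha}$ such that $\beta$ lies in the support of $\alpha>0$. Let $\PP$ be the set of $2k$ subgroups listed below, and attach to each of them a subspace $\q_P\subset\g$:
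\[
\begin{aligned}
P&=P_\beta^+,\quad\beta\notin\Gamma_1,&\qquad \q_P&=(1-\gamma^*)^{-1}\uu_\beta^-\subset\n_-,\\
P&=P_\beta^-,\quad\beta\notin\Gamma_2,&\qquad \q_P&=(1-\gamma)^{-1}\uu_\beta^+\subset\n_+.
\end{aligned}
\]
If $\q_P\subset\n_\pm$, then $\q_P$ contains $e_{\pm\theta}$, where $\theta$ is the highest root. The sum of all $\q_P\subset\n_\pm$ contains the regular nilpotent element $e_\pm=\sum_{\alpha\in\Pi}e_{\pm\alpha}$; for example, $e_+=\sum_{\beta\notin\Gamma_2}(1-\gamma)^{-1}e_\beta$.

\begin{proposition}\label{contr}
Let $P\in\PP$. Then $\q_P$ is the Lie algebra of a unipotent subgroup $Q_P$. For each of the two generators $\chi$ of the character group of $P$, there is a derivation
\[
E=cX_f+\tau,\qquad f\in A,\quad c\in\C^\times,\quad \tau=h^R-h^L,\quad h\in\Lie H,
\]
with the following properties.

{\rm (i)} The function $f$ is invariant under conjugation by $T$, and $f|_P=\chi$.

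{\rm (ii)} The eigenspaces of $E$ define a grading of the Poisson algebra $A[f^{-1}]$ by nonnegative integers, and the positive part is the ideal of $P$. In particular, $P$ is a Poisson subvariety and a retract of $\{f\ne0\}$. If $\uu\subset\kk$ is the conormal space of $P$ at $\one$, then $E$ acts by the scalar $j$ on the $j$th quotient of the lower central series of $\uu$.

{\rm (iii)} Let $F_d(E)$ be the space of elements of $A$ that have degree at most $d$ in this grading. For one of the two generators, the fibers of the retraction are the cosets $Q_Pp$, the space $F_d(E)$ is stable under right translations, and there is $m=m(d)$ such that $(x^R)^mF_d(E)=0$ for all $x\in\q_P$. For the other generator, the same holds with left and right interchanged.
\end{proposition}

We call $E$ the \emph{contraction} attached to $(P,\chi)$. It is a \emph{left} contraction in the first case of (iii), and a \emph{right} contraction in the second.

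\begin{proof}
Passing to the opposite presentation if necessary, we may assume that $P=P_\beta^+$ with $\beta\notin\Gamma_1$. The inversion of $G$ changes the sign of the bracket, commutes with conjugations, and interchanges the two generators. So we may also assume that $\chi$ is the fundamental weight $\varpi$ attached to $\beta$. Let $f$ be the corresponding principal minor: $f(np)=\varpi(p)$ for $n\in N_-$ and $p\in P$. It satisfies (i), and $\{f\ne0\}=U_\beta^-P$.

Integrate $\gamma^*$ to an endomorphism of $N_-$. Its image lies in the Levi subgroup $L=P_\beta^+\cap P_\beta^-$. Let $Q_P$ be the subgroup of $N_-$ on which $\gamma^*$ agrees with the projection $N_-\to N_-\cap L$. Its Lie algebra is $\q_P$. The map
\[
Q_P\to U_\beta^-,\qquad y\mapsto v(y)=\gamma^*(y)^{-1}y,
\]
is an isomorphism of varieties, since it is inverted by the finite product
\[
y=\cdots(\gamma^*)^2(v)\,\gamma^*(v)\,v.
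\]
Products of this kind were used in~\cite{GSV} to relate the brackets~\eqref{bracket} to the standard one. In the same way, $y\mapsto y\gamma^*(y)^{-1}$ is an isomorphism $Q_P\to U_\beta^-$. Since $\gamma^*(y)\in P$, the multiplication $Q_P\times P\to\{f\ne0\}$ is an isomorphism as well. We use $(v(y),p)\in U_\beta^-\times P$ as coordinates of the point $yp$.

At this point,
\[
\nabla^L\log f\in\varpi+\uu_\beta^+,\qquad \nabla^R\log f=\Ad_y\varpi\in\varpi+\uu_\beta^-.
\]
By~\eqref{R}, the operator $R_-$ vanishes on $\uu_\beta^+$ and equals $-(1-\gamma^*)^{-1}$ on $\n_-$. Put $h_0=R_-\varpi$. For $\alpha\in\Gamma_1$, relations~\eqref{R0} give $\langle h_0,\alpha-\gamma\alpha\rangle=-\langle\varpi,\alpha\rangle=0$, so $h_0\in\Lie H$. By~\eqref{bracket}, the value of $X_f+h_0^R-h_0^L$ at $yp$ is $z^R$, where
\[
z=(1-\gamma^*)^{-1}(\Ad_y\varpi-\varpi)\in\q_P.
\]
Along this vector field $p$ is constant and $\dot yy^{-1}=z$. Since $L$ fixes $\varpi$, we get
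\[
\dot vv^{-1}=\Ad_{\gamma^*(y)}^{-1}(z-\gamma^*z)=\Ad_v\varpi-\varpi.
\]
Hence the flow is $(v,p)\mapsto(e^{-t\varpi}ve^{t\varpi},p)$. Take $c=2/\langle\beta,\beta\rangle$ and $h=ch_0$. Then the coefficient of $e_{-\alpha}$ in $\log v$ is an eigenfunction of $E$, and the eigenvalue is the multiplicity of $\beta$ in $\alpha$. By~\eqref{dual}, the two Lie brackets coincide on $\uu=\uu_\beta^+$, and this algebra is generated by the root vectors of multiplicity one. This proves (ii).

The space of functions of degree at most $d$ on $U_\beta^-$ is finite-dimensional and is stable under right translations and under conjugation by $L$. Let $W_d\subset\C[Q_P]$ be its pullback under $v$. The identity
\[
v(yy_0)=\gamma^*(y_0)^{-1}v(y)\gamma^*(y_0)\cdot v(y_0)
\]
shows that $W_d$ is stable under right translations. By definition, $a\in F_d(E)$ if and only if the function $y\mapsto a(yg)$ belongs to $W_d$ for all $g\in P$. This is then true for all $g\in Q_PP$, and by density for all $g\in G$. In this form the condition is invariant under right translations of $a$. It also bounds the degree of the polynomial $t\mapsto a(e^{tx}g)$ for $x\in\q_P$, and (iii) follows.
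\end{proof}

We can now state the main result. Here $G$ need not be simply connected.

\begin{theorem}\label{main}
Let $G$ be a connected simple group with a non-triangular Poisson--Lie bracket, and let $G'$ be any algebraic group with a Poisson--Lie bracket. If $\phi\colon G\to G'$ is an isomorphism of Poisson varieties, then the map $g\mapsto\phi(\one)^{-1}\phi(g)$ is Poisson and is an isomorphism or an anti-isomorphism of groups.
\end{theorem}

\begin{proof}
The bracket of $G'$ vanishes at $\phi(\one)$, so the translation by $\phi(\one)^{-1}$ is Poisson. We may therefore regard $G$ and $G'$ as two group laws on one Poisson variety with a common identity element. We have to show that they are equal or opposite. Objects related to $G'$ are marked with a prime.

The group $G'$ is connected and affine. Its cohomology in degree $\dim_\C G'$ is nonzero, so it is reductive. Its Betti numbers $b_1=0$ and $b_3=1$ show that it is simple. Both group laws lift to the finite universal cover, so we may assume that the variety is simply connected.

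Let us check that $G'$ is not triangular. Invertible regular functions on $G$ are constant, so the invariant volume forms of $G$ and $G'$ are proportional. By~\eqref{Lambda}, the divergence of $\{a,\cdot\}$ with respect to them is $-\frac12(\mu^L+\mu^R)a$. Hence the flow $g\mapsto e^{t\mu}ge^{t\mu}$ coincides with the analogous flow for $G'$. By~\eqref{mu}, it is nontrivial and has a period $t_0\in\C^\times$. So $\mu'\ne0$ and $e^{2t_0\mu'}=\one$, which implies $\kappa(\mu',\mu')\ne0$ for the Killing form $\kappa$ of $\g'$. On the other hand, the Jacobi identity and the skew-symmetry of $\Lambda'$ give
\[
\kappa(\mu',\mu')=2\sum_{i,j}\kappa([u'_i,u'_j],[v'_i,v'_j]).
\]
The right hand side is a nonzero multiple of the value of the form $\kappa(\cdot,[\cdot,\cdot])$ on the Schouten square of $\Lambda'$. So this square is nonzero.

Thus both groups have contractions. We need two statements about them, which are proved in Sections~\ref{sec:same} and~\ref{sec:fin}.

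\begin{theorem}\label{same}
The sets $\PP$ and $\PP'$ consist of the same subvarieties, and $G$ and $G'$ have the same contractions.
\end{theorem}

\begin{proposition}\label{finite}
The intersection $F_d$ of the spaces $F_d(E)$ over all left contractions $E$ is finite-dimensional. The same is true for right contractions.
\end{proposition}

Each contraction determines the distribution tangent to the fibers of its retraction. Call two contractions adjacent if the sum of their distributions is not involutive at the generic point. A left and a right contraction are never adjacent, since $\g^L$ and $\g^R$ commute. Two contractions on the same side are adjacent if one of the subalgebras $\q_P$ lies in $\n_+$ and the other in $\n_-$, because $0\ne[e_\theta,e_{-\theta}]\in\h$. So the two sides are the connected components of the adjacency graph, and the partition into sides is the same for $G$ and $G'$. After replacing $G'$ by the opposite group if necessary, we may assume that they have the same left contractions.

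By Proposition~\ref{contr}(iii), the spaces $F_d$ are stable under the right translations of both groups. They exhaust $A$, so some $F_d$ generates $A$. The two groups of right translations generate a connected algebraic subgroup $\widehat G\subset GL(F_d)$, which acts faithfully on our variety.

For each left contraction, the foliations by the cosets $Q_Pg$ and $Q'_Pg$ agree on a dense open set, and hence everywhere. So $\widehat G$ permutes these cosets. Let $Q^\pm\subset N_\pm$ be the group generated by all $Q_P$ contained in $N_\pm$. Then $\widehat G$ permutes the cosets $Q^\pm g$ as well. With $V$ and $K$ as in Lemma~\ref{trans}, it follows that
\[
KQ^\pm=V\cdot Q^\pm=Q^\pm K.
\]
So $KQ^\pm$ is a subgroup of $G$. It is an orbit of the unipotent group $K\times Q^\pm$, hence it is closed and unipotent. Its Lie algebra contains $e_\pm$, and a regular nilpotent element lies in only one Borel subalgebra. Therefore $K\subset N_+\cap N_-=\{\one\}$.

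Lemma~\ref{trans}(ii) now gives $(\g')^L\subset\g^L\oplus\g^R$. The same argument with right contractions gives $(\g')^R\subset\g^L\oplus\g^R$. By dimension, $(\g')^L\oplus(\g')^R=\g^L\oplus\g^R$, so the simple ideal $(\g')^L$ equals $\g^L$ or $\g^R$. In the first case the two groups have the same right translations, and the group laws are equal. In the second case they are opposite.
\end{proof}

\subsection{Proof of Theorem~\ref{same}}\label{sec:same}
The argument uses the following fact, whose proof is postponed to Section~\ref{sec:lnd}.

\begin{theorem}\label{lnd}
The Poisson algebras $A$ and $\bar A$ have no nonzero locally nilpotent Poisson derivations.
\end{theorem}

Applying (D2) to a grading and to its negative, we obtain a corollary.

\begin{corollary}\label{commute}
Let $A$ or $\bar A$ carry a $\Z$-grading for which the bracket has degree zero. Then every locally finite Poisson derivation is homogeneous of degree zero. In particular, any two tori that act on $G$ by Poisson automorphisms commute.
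\end{corollary}

Let $H$ and $H'$ act by conjugation, each for its own group law. These actions fix $\one$ and commute. We also use the following standard fact: if a torus acts on an irreducible affine variety with a fixed point, then an element of its Lie algebra that acts by zero on the cotangent space at this point acts by zero everywhere.

\emph{Step 1: root lines.} The fixed locus of $H$ is $T$. The group $H'$ preserves $T$ and fixes $\one$, so it permutes the characters of $T$. Being connected, it acts on $T$ trivially. By symmetry, $T=T'$. It follows that the decomposition $\kk=\kk_0\oplus\kk_1$ into the invariants and the sum of the nontrivial weight spaces is the same for $H$ and $H'$. In terms of $\g$ we have $\kk_0=\h$, and $\kk_1$ has the basis
\[
x_\alpha=(1-\gamma)e_\alpha,\qquad x_{-\alpha}=(1-\gamma^*)e_{-\alpha},\qquad\alpha>0.
\]
The bracket~\eqref{dual} respects the grading by height, and $R_\pm x_{\pm\alpha}=\pm e_{\pm\alpha}$. Since $R_\pm$ are homomorphisms, this gives
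\[
[z,x_{\pm\alpha}]_*=\pm\langle\alpha,R_\pm z\rangle x_{\pm\alpha},\qquad z\in\kk_0.
\]
For a nonzero element $\nu$ of the root lattice, $\langle\nu,R_\pm\nu\rangle=\pm\frac12\langle\nu,\nu\rangle\ne0$. So $\kk_0$ separates the vectors $x_\alpha$ from each other, and likewise the vectors $x_{-\alpha}$. The torus $H$ separates the two families. Thus the lines $\C x_{\pm\alpha}$, which we call \emph{root lines}, are the joint eigenspaces of $\kk_0$ and $H$ in $\kk_1$. They are preserved by $H'$, which commutes with $H$ and fixes $\kk_0$. Hence $G$ and $G'$ have the same root lines.

\emph{Step 2: parabolic subgroups.} If $\alpha>0$ is supported in $\Gamma_1$, then $[x_\alpha,x_{-\gamma\alpha}]_*$ is a nonzero element of $\kk_0$, because $R_+$ maps it to $-[e_\alpha,\gamma^*e_{-\gamma\alpha}]\ne0$. Otherwise $x_\alpha=e_\alpha$ lies in $\uu_\beta^+$ for some $\beta\notin\Gamma_1$. For such $\beta$ and $y\in\uu_\beta^+$ we have $[x,y]_*=[R_+x,y]$, and $\n_+\subset R_+\kk\subset\Lie P_\beta^+$. So $\uu_\beta^+$ is the ideal of $\kk$ generated by $x_\beta$. The negative roots are treated in the same way.

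Consider the ideals of $\kk$ that are generated by one root line and are contained in $\kk_1$. We have shown that the maximal ones are exactly the conormal spaces at $\one$ of the subgroups $P\in\PP$. This description does not involve the group law. So there is a bijection $P\mapsto P'$ from $\PP$ to $\PP'$ with $T_\one P=T_\one P'$.

Let $Y$ be a smooth irreducible closed Poisson subvariety through $\one$ that is stable under $H$ and has $T_\one Y=T_\one P$. We claim that $Y=P$. Indeed, a contraction $E$ attached to $P$ is tangent to $Y$, so it defines a $\C^\times$-action on $Y\cap\{f\ne0\}$. This action is trivial on $T_\one Y$, and hence is trivial. So $Y\subset P$, and the dimensions are equal.

Apply the claim to $Y=t\cdot P$ with $t\in H'$; its tangent space is $T_\one P$ because $t$ preserves the root lines. We see that $P$ is stable under $H'$. The claim for $G'$ then gives $P=P'$.

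\emph{Step 3: linear parts.} The characters of $P$ are the invertible regular functions on $P$ that are equal to $1$ at $\one$, so they do not depend on the group law. Fix a generator $\chi$, and let $E=cX_f+\tau$ and $E'=c'X_{f'}+\tau'$ be the two contractions attached to $(P,\chi)$. The covectors $d_\one f$ and $d_\one f'$ lie in $\kk_0$ and agree on $T_\one P$, so they are equal to the same element $\zeta$. On $\kk$, the two contractions act as
\[
c\ad\zeta+\tau\qquad\text{and}\qquad c'\ad\zeta+\tau',
\]
where $\ad$ refers to the bracket of $\kk$. Both operators vanish on $\kk_0$ and preserve every root line. By Proposition~\ref{contr}(ii), they vanish on the root lines outside the conormal space $\uu$, and have the same positive eigenvalues on the root lines in $\uu$. So they are equal and have a nonzero trace. The operators $\tau$ and $\tau'$ come from adjoint representations and have zero trace. Therefore $c=c'$. Consequently $\tau-\tau'$ acts by zero on $\kk$, and $\tau=\tau'$.

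\emph{Step 4: the minors.} We now have $E'=E+c(X_{f'}-X_f)$ and $\tau f=\tau f'=0$. The skew-symmetry of the bracket yields
\begin{equation}\label{recip}
\frac{E'f}{f}=c\,\frac{\{f',f\}}{ff'}=-\frac{Ef'}{f'}.
\end{equation}
Let $\deg_E$ be the top degree in the grading of $A[f^{-1}]$ defined by $E$, extended to fractions by $\deg_E(a/b)=\deg_Ea-\deg_Eb$. The bracket is homogeneous of degree zero, so $E$, $X_f$ and $X_{f'}$ do not increase $\deg_E$. Hence neither does $E'$.

We have $\deg_Ef=0$. Put $d=\deg_Ef'\ge0$. Then $\deg_E(Ef'-d\cdot f')<d$, and~\eqref{recip} gives
\[
E'f=-d\cdot f+(\text{an element of negative degree}).
\]
By induction, $\deg_E\big(\Psi(E')f-\Psi(-d)f\big)<0$ for every polynomial $\Psi$. But $f$ belongs to $A[f'^{-1}]$, so $\Psi(E')f=0$ for $\Psi(t)=t(t-1)\cdots(t-m)$ and $m$ large. Therefore $\Psi(-d)=0$, which forces $d=0$. Thus $f'-f$ is homogeneous of degree zero and vanishes on $P$. By Proposition~\ref{contr}(ii), $f'=f$, and so $E'=E$.\qed

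\subsection{Proof of Theorem~\ref{lnd}}\label{sec:lnd}
A nonzero locally nilpotent Poisson derivation of $A$ induces one on $\bar A$. So suppose that $\xi$ is such a derivation of $\bar A$.

Choose a one-parameter subgroup $\eta$ of $T$ with $(\gamma\alpha)(\eta)<\alpha(\eta)$ for all $\alpha\in\Gamma_1$. Grade $\bar A$ by the weights of $\eta$ acting on both factors of $\RR\otimes\RR$. The terms of the bracket that involve $\gamma$ lower the degree. Hence the top component of $\xi$ is a locally nilpotent Poisson derivation for the bracket with the empty triple and the same $R_0$. We may therefore assume that $\Gamma_1=\varnothing$. The bracket is then homogeneous with respect to $\lambda$ and to the weights of $T\times T$. By (D2), we may assume that $\xi$ is homogeneous as well.

The Casimir tensor acts on the component $V_{\lambda+\lambda'}$ of $V_\lambda\otimes V_{\lambda'}$ by the scalar $\langle\lambda,\lambda'\rangle$. So for vectors $a\in V_\lambda$ and $b\in V_{\lambda'}$ of weights $\nu$ and $\nu'$, the bracket in $\RR$ is
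\begin{equation}\label{flag}
\{a,b\}=\Big(\langle R_0\nu,\nu'\rangle-\tfrac12\langle\lambda,\lambda'\rangle\Big)ab+\sum_{\alpha>0}(e_{-\alpha}a)(e_\alpha b).
\end{equation}
Let $\varpi_i$ be the fundamental weights. For $\nu\in W\varpi_i$, choose a nonzero vector $p_\nu\in V_{\varpi_i}$ of weight $\nu$; it is a prime element of $\RR$. We call the elements $p_\nu\otimes p_{\nu'}\in\bar A$ with $\nu\in W\varpi_i^*$ and $\nu'\in W\varpi_i$ \emph{minors}. Among them are
\[
D_i^+=p_{\varpi_i^*}\otimes p_{\varpi_i},\qquad D_i^-=p_{w_0\varpi_i^*}\otimes p_{w_0\varpi_i}.
\]
The next lemma is proved by examining the extreme points of a support, as in~\cite{LY,Y2}.

\begin{lemma}\label{casimir}
For every minor $p$, the rational function $\xi(p)/p$ is a Casimir function.
\end{lemma}

\begin{proof}
Fix a reduced word for $w_0$ and let $w$ run through its initial segments. The distinct elements among the $p_{w\varpi_i}$ are algebraically independent, and every element of $\RR$ is a Laurent polynomial in them. This is~\cite[Theorem~2.10 and Lemma~2.12]{BFZ} for the cell $G^{w_0,e}$, which is open in $G/N_+$. These elements are log-canonical. Indeed, let $w$ be an initial segment of $w'$. If $e_\alpha p_{w\varpi_j}\ne0$ for some $\alpha>0$, then $w^{-1}\alpha<0$, hence $w'^{-1}\alpha<0$ and $e_{-\alpha}p_{w'\varpi_i}=0$. So the sum in~\eqref{flag} vanishes for $a=p_{w'\varpi_i}$ and $b=p_{w\varpi_j}$.

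Choose reduced words for the two factors of $\RR\otimes\RR$ so that the two factors of $p$ occur among the coordinates. Invert all minors formed from these coordinates. The resulting localization of $\bar A$ is the group algebra of a lattice $M$, which is generated by the exponents of these minors. The bracket has the form $\{x^n,x^{n'}\}=\omega(n,n')x^{n+n'}$ with a skew-symmetric bilinear form $\omega$. Write
\[
\xi(x^n)=\sum_{m\in S}\partial_m(n)x^{n+m},
\]
where $S\subset M$ is finite and the $\partial_m$ are nonzero linear forms. Each summand is a Poisson derivation, which means that
\begin{equation}\label{term}
\partial_m(n)\,\omega(m,n')=\partial_m(n')\,\omega(m,n)\qquad\text{for all }n,n'\in M.
\end{equation}

Let $m$ be a vertex of the convex hull of $S$, and choose a minor $x^n$ with $\partial_m(n)\ne0$. The coefficient of $x^{n+jm}$ in $\xi^j(x^n)$ is $\prod_{i=0}^{j-1}\partial_m(n+im)$. It vanishes for large $j$, so $\partial_m(m)\ne0$. Putting $n'=m$ in~\eqref{term}, we get $\omega(m,\cdot)=0$. So all vertices lie in the kernel of $\omega$, and hence all of $S$ does. The lemma follows.
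\end{proof}

\begin{lemma}\label{monomial}
A nonzero homogeneous Casimir function $z$ in the fraction field of $\bar A$ is a constant multiple of a Laurent monomial in the $D_i^\pm$.
\end{lemma}

\begin{proof}
Let $q\in\RR\otimes\RR$ be a prime factor of the numerator or the denominator of $z$. It is homogeneous, and it divides $\{q,b\}$ for every $b\in\bar A$. So it defines a Poisson divisor in $G/B_+\times G/B_+$ that is stable under $T\times T$. This property of a divisor does not depend on $R_0$, since a change of $R_0$ alters Hamiltonian vector fields by fields tangent to the torus orbits. For $R_0=\frac12$, the $T$-orbits of symplectic leaves in $G/B_+$ are the intersections of opposite Schubert cells~\cite{GY}. The open one is the set where all $p_{\varpi_i}$ and $p_{w_0\varpi_i}$ are nonzero. Our divisor misses the product of two such sets, so $q$ is one of these vectors in one of the two factors.

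Thus $z=z_1\otimes z_2$, where $z_j$ is the product of a Laurent monomial of degree $\lambda_j^+$ in the highest weight vectors and a Laurent monomial of degree $\lambda_j^-$ in the lowest weight vectors. Since $z$ is a fraction of elements of $\bar A$,
\[
\lambda_2^++\lambda_2^-=(\lambda_1^++\lambda_1^-)^*.
\]
By~\eqref{flag}, a vector of weight $\nu$ in $V_\lambda\subset\RR$ is an eigenvector of $X_{z_j}$. The eigenvalue is the sum of $\frac12\langle\lambda_j^+-\lambda_j^-,\lambda\rangle$ and a linear function of $\nu$. The weights of a module sum to zero, so the vanishing of the trace of $X_z$ on every $V_{\lambda^*}\otimes V_\lambda$ gives
\[
\lambda_2^+-\lambda_2^-=(\lambda_1^+-\lambda_1^-)^*.
\]
Hence $\lambda_2^\pm=(\lambda_1^\pm)^*$, as required.
\end{proof}

Let $p$ be a minor different from all $D_i^\pm$. By the two lemmas, $\xi(p)=zp$, where $z$ is a constant multiple of a Laurent monomial in the $D_i^\pm$. No $D_i^\pm$ divides $p$ in $\RR\otimes\RR$, so $z\in\bar A$. By (D1), $\xi(p)=0$. Further,
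\[
D_i^+D_i^-=(p_{\varpi_i^*}\otimes p_{w_0\varpi_i})(p_{w_0\varpi_i^*}\otimes p_{\varpi_i})
\]
is a product of two such minors, so (D1) gives $\xi(D_i^\pm)=0$. The minors generate the fraction field of $\bar A$. Therefore $\xi=0$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{finite}}\label{sec:fin}
We start with the Lie-theoretic statement that depends on the connectedness of the Dynkin diagram.

\begin{lemma}\label{generate}
The subalgebras $\q_P$, $P\in\PP$, generate $\g$.
\end{lemma}

\begin{proof}
The subalgebra $\m$ that they generate is graded by height and contains $e_\pm$. Let $\ft$ and $\m_1$ be its components of heights $0$ and $1$. The maps $\ad e_+\colon\ft\to\m_1$ and $\ad e_-\colon\m_1\to\ft$ are injective, and hence bijective. So the following three subspaces of $\C^\Pi$ coincide:
\[
\Big\{(c_\alpha):\sum c_\alpha e_\alpha\in\m_1\Big\},\qquad
\big\{(\langle h,\alpha\rangle):h\in\ft\big\},\qquad
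\Big\{(c_\alpha):\sum c_\alpha\alpha\in\ft\Big\}.
\]
Since $e_+\in\m_1$ and $[\ft,\m_1]\subset\m_1$, this subspace is a unital subalgebra of $\C^\Pi$. It therefore consists of all functions that are constant on the blocks of some partition of $\Pi$. If all blocks are singletons, then $\m=\g$. Suppose that some block contains two roots $\alpha\ne\alpha'$.

If a positive root $\delta$ is supported neither in $\Gamma_1$ nor in $\Gamma_2$, then $e_{\pm\delta}\in\m$, and so $\delta\in\ft$. This applies to all roots of full support. One can pass from the root $\sigma=\sum_{\beta\in\Pi}\beta$ to $\theta$ through a chain of roots by adding one simple root at a time. So $\ft$ contains every simple root whose multiplicity in $\theta$ is at least two. It follows that $\alpha$ and $\alpha'$ have multiplicity one, and have the same neighbors among the nodes of higher multiplicity. This is possible only in type $A_r$ with $r\ge2$, and in type $D_r$ with $r\ge4$ when $\alpha$ and $\alpha'$ are end nodes adjacent to the branch node.

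In type $A_r$, the function $\langle\theta,\cdot\rangle$ shows that $\{\alpha_1,\alpha_r\}$ is a union of blocks. If $\{\alpha_1\}$ were a block, then $\alpha_1\in\ft$, and the function $\langle\alpha_1,\cdot\rangle$ would show that $\{\alpha_2\}$ is a block. Continuing along the diagram, we would find that all blocks are singletons. So we may take $\{\alpha,\alpha'\}=\{\alpha_1,\alpha_r\}$.

In both types, $\sigma-\alpha$ and $\sigma-\alpha'$ are roots that do not belong to $\ft$. Each of them is therefore supported in $\Gamma_1$ or in $\Gamma_2$, and
\[
\{\Gamma_1,\Gamma_2\}=\big\{\Pi\setminus\{\alpha\},\,\Pi\setminus\{\alpha'\}\big\}.
\]
In type $D_r$ these are two paths with the same nonempty set of interior nodes. The isometry $\gamma$ permutes these nodes and so has a periodic point, which is impossible.

In type $A_r$ we may assume that $\Gamma_1=\Pi\setminus\{\alpha_r\}$. Then $\gamma$ is either $\alpha_i\mapsto\alpha_{i+1}$ or $\alpha_i\mapsto\alpha_{r+1-i}$. The second map has periodic points for $r\ge3$ and coincides with the first for $r=2$. So $\gamma$ is the shift. Realize $e_{\alpha_i}$ as the matrix unit $E_{i,i+1}$. Then $\m$ contains $(1-\gamma)^{-1}E_{13}=\sum E_{i,i+2}$ and $\sum E_{i+1,i}$. Their commutator is $E_{12}-E_{r,r+1}\in\m_1$. Its coefficients at $\alpha_1$ and $\alpha_r$ are different, a contradiction.
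\end{proof}

The rest is a simple case of the Fernando--Kac argument on locally finite elements~\cite{Fe}. Let $\g$ act on $A$ by left translations. By Proposition~\ref{contr}(iii), there is $m$ such that $x^mF_d=0$ for all $x\in\bigcup_P\q_P$. Let $J$ be the quotient of $U(\g)$ by the left ideal generated by these powers $x^m$. Let $\Sigma$ be the set of nilpotent elements of $\g$ that act locally nilpotently on $J$. It contains every $\q_P$. If $x,y\in\Sigma$, then $e^{t\ad x}y\in\Sigma$ for all $t$, so the span of $\Sigma$ is a Lie subalgebra. By Lemma~\ref{generate}, $\Sigma$ contains a basis of $\g$. The Poincar\'e--Birkhoff--Witt theorem now shows that the cyclic module $J$ is finite-dimensional.

Every element of $F_d$ generates a quotient of $J$. So $F_d$ is contained in a finite sum of isotypic components of $A$, and each of them is finite-dimensional. The case of right contractions follows by inversion.\qed

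This completes the proof of Theorem~\ref{main}.

\subsection{Classification}
In terms of the data of Section~\ref{sec:bd}, the main theorem takes the following form.

\begin{corollary}\label{class}
Let $G$ and $G'$ be simply connected simple groups with brackets~\eqref{bracket}.

{\rm (i)} They are isomorphic as Poisson varieties if and only if an isomorphism of Dynkin diagrams takes the data of $G'$ to one of
\[
(\pm\Kil,\gamma,R_0),\qquad(\pm\Kil,\gamma^{-1},R_0^*).
\]

{\rm (ii)} The maps $g\mapsto z_1gz_2$ with $z_1,z_2\in Z$ form a normal subgroup of index at most $2|\operatorname{Out}G|$ in the group of Poisson automorphisms of the variety $G$. In particular, this group is a finite extension of a torus of dimension $2k$.
\end{corollary}

\begin{proof}
The inversion changes the sign of the form. Together with the opposite presentation, this shows that the four sets of data give isomorphic Poisson varieties. Conversely, let $G$ and $G'$ be isomorphic as Poisson varieties. By Theorem~\ref{main}, after changing the sign of one form if necessary, we may assume that $G=G'$ as groups and $\Lambda=\Lambda'$. The Schouten square of $\Lambda$ determines the form up to sign. Passing to the opposite presentation if necessary, we may assume that the forms are equal, so that $R_+=R'_+$. By~\eqref{mu}, the maximal tori and the positive roots coincide. Then $\gamma$ and $R_0$ are read off from~\eqref{R}.

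By Theorem~\ref{main}, a Poisson automorphism is the composition of a translation by an element of $Z$ with a Poisson automorphism or anti-automorphism of the group. The latter preserves $Z$. If it is an inner automorphism, then it is a conjugation by an element that fixes $\Lambda$, that is, by an element of $Z$. This proves (ii).
\end{proof}

\begin{remark}\label{semisimple}
Theorem~\ref{main} fails for semisimple groups. Let $\Lambda$ correspond to the empty triple on $G$. Let $t_{ij}$ be the Casimir tensor with its legs in the $i$th and $j$th summands of $\g^3$. Add $\frac12\sum_{i<j}(t_{ij}-t_{ji})$ to the image of $\Lambda$ under the diagonal embedding $\g\to\g^3$. The result defines a bracket of the form~\eqref{bracket} on $G^3$, in which $\gamma$ maps each of the first two components of the diagram to the next one. The map
\[
(g_1,g_2,g_3)\mapsto(g_1,\,g_1g_2^{-1}g_3,\,g_3)
\]
fixes the identity and is neither a homomorphism nor an anti-homomorphism. However, it is a Poisson automorphism; this is an instance of the mapping class symmetry of the Fock--Rosly brackets~\cite{FR}.

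For a direct check, note that the map commutes with diagonal translations, so it preserves the part of the bracket that comes from $\Lambda$. The other part is $\frac12\sum_{i<j}(l_i\wedge l_j-r_i\wedge r_j)$. Here $l_i$ and $r_i$ are the components of $\nabla^L$ and $\nabla^R$, and $x\wedge y=\langle x,\tilde y\rangle-\langle y,\tilde x\rangle$, where the tilde refers to the second function. Under pullback the gradients become
\[
(l_1+a,\,-a,\,l_2+l_3),\qquad(r_1+r_2,\,-b,\,r_3+b),
\]
with $a=\Ad_{g_1}^{-1}r_2$ and $b=\Ad_{g_3}l_2$. Both sums $\sum l_i\wedge l_j$ and $\sum r_i\wedge r_j$ change by $-r_1\wedge r_2-l_2\wedge l_3$, so their difference is preserved.
\end{remark}

\section{The quantum case}

\subsection{Quantized coordinate rings}
By a \emph{quantization} of a simply connected simple Poisson--Lie group $G$ we mean a Hopf algebra $\bA$ over $\C[[\hbar]]$ whose underlying coalgebra is $A\otimes\C[[\hbar]]$, without completion, and whose product satisfies
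\[
a*b\equiv ab\pmod\hbar,\qquad a*b-b*a\equiv\hbar\{a,b\}\pmod{\hbar^2}.
\]
A quantized enveloping algebra of $\g$ is isomorphic to $U(\g)[[\hbar]]$ as an algebra~\cite[Ch.~6]{CP}. So the matrix coefficients of its free modules of finite rank form a quantization in this sense. This includes the Drinfeld--Jimbo quantization and all its twists constructed in~\cite{ESS}.

Put $\bA_{\le d}=A_{\le d}\otimes\C[[\hbar]]$. A comodule that is free of finite rank has the same isotypic components as its reduction modulo $\hbar$. Applying this to tensor products, we get
\begin{equation}\label{filt}
\bA_{\le d}*\bA_{\le d'}\subset\bA_{\le d+d'}.
\end{equation}
Let $\Delta$ and $\varepsilon$ be the coproduct and the counit. Every algebra homomorphism $\chi\colon\bA\to\C[[\hbar]]$ defines a \emph{winding automorphism} $(\chi\otimes\id)\Delta$ of the algebra $\bA$.

\begin{theorem}\label{quantum}
Let $\bA$ and $\bA'$ be quantizations of simply connected simple Poisson--Lie groups $G$ and $G'$, where $G$ is not triangular. Every isomorphism of $\C[[\hbar]]$-algebras $\Phi\colon\bA\to\bA'$ is the composition of a winding automorphism and an isomorphism that preserves or reverses the coproduct. In particular, $\bA$ and $\bA'$ are isomorphic as algebras if and only if $\bA$ is isomorphic as a Hopf algebra to $\bA'$ or to its co-opposite.
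\end{theorem}

\begin{proof}
Composing $\Phi$ with the inverse of the winding automorphism for $\chi=\varepsilon'\Phi$, we may assume that $\varepsilon'\Phi=\varepsilon$. Modulo $\hbar$, the map $\Phi$ is then given by a Poisson isomorphism that preserves the identity element. By Theorem~\ref{main}, after reversing the coproduct of $\bA'$ if necessary, we may identify $G'$ with $G$. Now $\bA$ and $\bA'$ are two products on the same coalgebra, and $\Phi\equiv\id\pmod\hbar$. The following statement is proved in Section~\ref{sec:deg}.

\begin{proposition}\label{degrees}
The maps $\Phi$ and $\Phi^{-1}$ preserve every $\bA_{\le d}$.
\end{proposition}

We also need to know that a vector field on $G$ that preserves all $A_{\le d}$ belongs to $\g^L\oplus\g^R$. To see this, choose $d$ such that $A_{\le d}$ generates $A$. The automorphisms of $A$ that preserve $A_{\le d}$ form a linear algebraic group, and our vector field lies in its Lie algebra. Its identity component contains both left and right translations. Hence the unipotent subgroup $K$ of Lemma~\ref{trans} is normal in $G$, and so is trivial. The claim follows from Lemma~\ref{trans}(ii).

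Put $\widetilde\Delta=(\Phi^{-1}\otimes\Phi^{-1})\Delta\Phi$. This is a second coproduct on the algebra $\bA$. It has the counit $\varepsilon$ and agrees with $\Delta$ modulo $\hbar$. Suppose that $\widetilde\Delta\ne\Delta$, and let $\delta\colon A\to A\otimes A$ be the first nonzero coefficient in the expansion of $\widetilde\Delta-\Delta$ in powers of $\hbar$. Then $\delta(ab)=\delta(a)\Delta(b)+\Delta(a)\delta(b)$, so
\[
(\delta a)(x,y)=\frac d{dt}\Big|_{t=0}a\big(xe^{t\,c(x,y)}y\big)
\]
for a regular map $c\colon G\times G\to\g$. The counit axiom gives $c(\one,y)=c(x,\one)=0$.

By Proposition~\ref{degrees}, $\delta A_{\le d}\subset A_{\le d}\otimes A_{\le d}$. So for fixed $y$, the vector field $x\mapsto c(x,y)^L$ preserves all $A_{\le d}$. It therefore lies in $\g^L\oplus\g^R$, and it vanishes at $\one$. The same holds for the vector field $y\mapsto c(x,y)^R$ with fixed $x$. Thus
\[
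c(x,y)=(1-\Ad_x^{-1})u(y)=(1-\Ad_y)v(x)
\]
for some $u(y),v(x)\in\g$. Fix $x$. By the second expression, the vectors $c(x,y)$ span a $G$-submodule of $\g$. By the first, they lie in the image of $1-\Ad_x^{-1}$, which is a proper subspace. Since $\g$ is simple, $c=0$. This contradiction shows that $\widetilde\Delta=\Delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{degrees}}\label{sec:deg}
Choose $b_1,\dots,b_n\in A$ whose symbols generate $\bar A$, and choose monomials in these symbols that form a basis of $\bar A$. Lift the monomials using either of the two products. By~\eqref{filt} and Nakayama's lemma, the lifts of the monomials of degree at most $d$ form a basis of $\bA_{\le d}$ over $\C[[\hbar]]$.

For a rational number $s\ge0$ and $a_j\in A$, put
\[
w_s\Big(\sum_j\hbar^ja_j\Big)=\max_j\,(\deg a_j-sj).
\]
The maximum exists because the degrees of the $a_j$ are bounded. By~\eqref{filt}, $w_s$ defines an algebra filtration for both products. Since $\Phi\equiv\id\pmod\hbar$, there is a least $s\ge0$ such that
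\[
w_s(\Phi^{\pm1}b_i)\le\deg b_i\qquad\text{for all }i,
\]
and it is rational. The monomial bases show that $w_s(\Phi^{\pm1}a)\le d$ for all $a\in\bA_{\le d}$. Hence $\Phi$ and $\Phi^{-1}$ preserve the filtration $w_s$. If $s=0$, this is the required statement.

Suppose that $s>0$. For both products, the associated graded algebra of $w_s$ is the commutative algebra $\bar A[\hbar]$, in which $\hbar$ has degree $-s$. The operation $\hbar^{-1}(a*b-b*a)$ induces on it the Poisson bracket of $\bar A$. So $\Phi$ induces a graded Poisson automorphism of $\bar A[\hbar]$ that is $\C[\hbar]$-linear and equals the identity modulo $\hbar$. By the minimality of $s$, it is not the identity. Setting $\hbar=1$, we obtain a Poisson automorphism $\psi\ne\id$ of $\bar A$ such that $\psi-\id$ and $\psi^{-1}-\id$ strictly raise the degree.

Let $D$ be the derivation of $\bar A$ that multiplies a homogeneous element by its degree. Then $\psi D\psi^{-1}$ is a locally finite Poisson derivation, and it is the sum of $D$ and terms of positive degree. By Corollary~\ref{commute}, it equals $D$. So $\psi$ preserves the grading, and hence $\psi=\id$. This contradiction proves the proposition, and with it Theorem~\ref{quantum}.\qed

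\end{document}
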